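\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Des}{Des}
\newcommand{\Z}{\mathbb Z}
\newcommand{\st}{{*}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{The sizes of symmetric sets of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $S\subseteq S_n$ is called symmetric if the sum of the fundamental quasisymmetric functions indexed by the descent sets of its elements is a symmetric function. Marmor asked which sizes such a set can have when it contains neither $12\cdots n$ nor $n\cdots21$, and Le answered this for $n\ge52$. We answer it for every $n$. For $n\ge4$, a size $p$ occurs exactly when $p$ and $n!-2-p$ are both nonnegative integer combinations of $n-1$, $n$, $\binom{n-1}2$ and $\frac{n(n-3)}2$, except that the generator $13$ must be added for $n=6$ and the generator $42$ for $n=10$. The proof uses no computer calculation.
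\end{abstract}

\maketitle

\section{Introduction}

Let $\Des(\pi)=\{i\mid \pi(i)>\pi(i+1)\}$ be the descent set of $\pi\in S_n$. To a set $S\subseteq S_n$ one attaches the function
\[
Q(S)=\sum_{\pi\in S}F_{\Des(\pi)},
\]
where $F_D$ is the fundamental quasisymmetric function of Gessel \cite{G}. The set $S$ is \emph{symmetric} when $Q(S)$ is a symmetric function. Knuth classes and conjugacy classes are the classical examples \cite{G,GR}, and small symmetric sets arise in the study of pattern avoidance \cite{BS,HPS}.

The \emph{monotone elements} $12\cdots n$ and $n\cdots21$ can be added to or removed from a set without affecting its symmetry. Marmor \cite{M} proved that for $n\ge5$ a nonempty symmetric set without them has at least $n-1$ elements, and asked which sizes occur \cite[Question 5.3]{M}. Le \cite[Theorems 1.1 and 1.2]{L} constructed such sets of every size from $(n-1)(n-3)$ to $(n!-2)/2$, and determined the smaller sizes under the hypothesis $n\ge52$. We settle the question for all $n$. The sizes are $0$ for $n\le2$ and $0,2,4$ for $n=3$, so we assume $n\ge4$.

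Let $\Gamma_n$ be the set of nonnegative integer combinations of
\[
n-1,\qquad n,\qquad \binom{n-1}2,\qquad \frac{n(n-3)}2,
\]
together with $13$ if $n=6$, and together with $42$ if $n=10$.

\begin{thm}\label{thm:main}
Let $n\ge4$. There is a symmetric subset of $S_n$ of size $p$ without monotone elements if and only if $p\in\Gamma_n$ and $n!-2-p\in\Gamma_n$.
\end{thm}

Every integer $p\ge(n-1)(n-3)$ lies in $\Gamma_n$. Below that value the answer can be listed.

\begin{thm}\label{thm:list}
Let $n\ge4$ and $0\le p<(n-1)(n-3)$. There is a symmetric subset of $S_n$ of size $p$ without monotone elements if and only if one of the following holds:
\begin{enumerate}
\item $p=a(n-1)+bn$ for some integers $a,b\ge0$;
\item $n$ is even and $p=\frac{n(n-3)}2+a(n-1)$ for some integer $a\ge0$;
\item $n$ is odd and $p=\binom{n-1}2+an$ for some integer $a\ge0$;
\item $n=6$ and $p=13$, or $n=10$ and $p\in\{42,51,52,61\}$.
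\end{enumerate}
\end{thm}

Cases (1)--(3) form Le's list. Thus that list is complete for every $n\ge4$ other than $6$ and $10$, and is incomplete for these two values. The new generators come from the Schur function $s_{(5,5)}$ and from $s_{(4,2)}+s_{(2,2,1,1)}-s_{(3,3)}$. The largest size below $(n!-2)/2$ that does not occur is $8$ for $n=6$, $43$ for $n=10$, $n^2-4n+1$ for the other even $n$, and $n^2-4n+2$ for odd $n$.

Le's proof of necessity shows that for large $n$ a small symmetric set is described by a few intersection numbers, and then treats their possible values case by case. We compare a congruence with an inequality. For odd $n$, the quantity
\[
\chi=\sum_{\pi\in S}(-1)^{|\Des(\pi)|}\binom{n-1}{|\Des(\pi)|}^{-1}
\]
is an integer, and it visibly lies between $-|S|/(n-1)$ and $|S|/\binom{n-1}2$. A signed version of the cyclic descent extensions of Adin, Reiner and Roichman \cite{ARR} shows that $|S|\equiv\chi\pmod n$, up to a contribution from periodic binary words. For prime $n$ there are no such words, and necessity follows at once. For composite $n$ we show that they do not contribute when $S$ is small, apart from an exception in degree nine. For even $n$ we apply the congruence in degree $n-1$, which requires less obvious inequalities.

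Section \ref{sec:back} fixes notation, and Section \ref{sec:cyc} introduces cyclic extensions. Section \ref{sec:per} deals with periodic words, and Section \ref{sec:even} proves the inequalities for even $n$. Both theorems are proved in Section \ref{sec:sizes}.

\section{Background and preliminaries}\label{sec:back}

\subsection{Words and quasisymmetric functions}
A \emph{word} is a finite sequence of zeros and ones. We write $|u|$ for the \emph{weight} of $u$, that is, its number of ones. We write $u^r$ for its reversal and $\bar u$ for its complement. Identifying subsets of $\{1,\dots,n-1\}$ with words of length $n-1$, we have
\[
F_u=\sum_{\substack{i_1\le\dots\le i_n\\ i_j<i_{j+1}\text{ if }u_j=1}}x_{i_1}\cdots x_{i_n}.
\]
Let $f^\lambda$ be the number of standard Young tableaux of shape $\lambda\vdash n$. The Schur function $s_\lambda$ is the sum of $F_{\Des(T)}$ over these tableaux \cite[Theorem 7.19.7]{St}, and transposing a tableau complements its descent set. The Robinson--Schensted correspondence gives $Q(S_n)=\sum_\lambda f^\lambda s_\lambda$.

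\subsection{Admissible functions}
\begin{defn}
A function $c\colon\{0,1\}^{n-1}\to\Z_{\ge0}$ is \emph{admissible of degree $n$} if $\sum_u c(u)F_u$ is symmetric. Its \emph{size} is $N=N(c)=\sum_uc(u)$, and we put $L_k=\sum_{|u|=k}c(u)$. It is \emph{proper} if it vanishes on the two constant words.
\end{defn}

Counting the elements of a symmetric set by descent set gives an admissible function, which is proper exactly when the set has no monotone elements. Setting the values on the constant words to zero preserves admissibility.

A \emph{pattern} is a sequence in the letters $0,1,*$. The value of a function on a pattern is the sum of its values on all words obtained by replacing each star by $0$ or $1$. The next lemma is a form of Le's criterion in terms of harmonic set systems \cite[Section 3]{L}. See \cite{BTW} for the related theory of ribbon Schur functions.

\begin{lm}\label{lm:crit}
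The function $\sum_uc(u)F_u$ is symmetric if and only if $c(u^r)=c(u)$ for all words $u$ of length $n-1$, and $c(u^r\st v)=c(u\st v)$ for all words $u,v$ of total length $n-2$.
\end{lm}
\begin{proof}
For $i_1<\dots<i_k$, the coefficient of $x_{i_1}^{\alpha_1}\cdots x_{i_k}^{\alpha_k}$ is $c(0^{\alpha_1-1}\st\cdots\st0^{\alpha_k-1})$. The substitutions $*=0+1$ and $1=*-0$ show that the stated identities hold for all words if and only if they hold for all patterns in $0$ and $*$. For such patterns they say that the coefficient does not change when an initial segment of $(\alpha_1,\dots,\alpha_k)$ is reversed. These reversals generate all rearrangements.
\end{proof}

It follows that the value of an admissible $c$ on $\pi_1\st\cdots\st\pi_k$, where the $\pi_i$ are possibly empty patterns, is unchanged when the $\pi_i$ are permuted or individually reversed. We call these operations \emph{block moves}. It also follows that $\bar c(u):=c(\bar u)$ is admissible, and that $u\mapsto c(u\st v)$ is admissible, of smaller degree, for each fixed pattern $v$.

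\subsection{Isoperimetry in the cube}
The \emph{boundary} of a set $X\subseteq\{0,1\}^d$ consists of the words outside $X$ that differ in one position from a word of $X$. Order the subsets of $\{1,\dots,d\}$ by size, and lexicographically within each size. Harper's theorem \cite{H} states that among all sets $X$ of a given cardinality, the initial segment of this order has the smallest boundary.

\begin{cor}\label{cor:harper}
If $X\subseteq\{0,1\}^8$ and $18\le|X|\le163$, then the boundary of $X$ has at least $48$ elements.
\end{cor}
\begin{proof}
We may assume that $X$ consists of all sets of size less than $k$ and the first $s$ sets of size $k$, where $k\in\{2,3,4\}$, and $s\ge9$ if $k=2$. The boundary has $\binom8k-s+\sigma$ elements, where $\sigma$ is the number of $(k+1)$-sets containing one of these $s$ sets. Double counting gives $\sigma\ge s\binom8{k+1}/\binom8k$. This suffices if $k\ge3$, or if $k=2$ and $s\ge20$. For $k=2$ and $s=9,11,14$ we have $\sigma=30,35,40$, so $\sigma\ge20+s$ for $9\le s\le19$.
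\end{proof}

\section{Cyclic extensions}\label{sec:cyc}

For $w\in\{0,1\}^n$ let $w^{(i)}=w_{i+1}\cdots w_nw_1\cdots w_{i-1}$. A \emph{cyclic extension} of an admissible function $c$ of degree $n$ is a function $m\colon\{0,1\}^n\to\Z$ such that
\begin{equation}\label{eq:edge}
m(w)+m(w')=c(w^{(i)})\quad\text{whenever $w$ and $w'$ differ exactly in position $i$.}
\end{equation}
This is a version of the cyclic descent statistics of \cite{ARR,AGRR} in which negative multiplicities are allowed. Note that $N=\sum_wm(w)$.

\begin{lm}
Every admissible function has a cyclic extension. It is unique up to adding an integer multiple of $(-1)^{|w|}$, and it is invariant under rotation and reversal.
\end{lm}
\begin{proof}
Label each edge of the $n$-cube by the right side of \eqref{eq:edge}. In the square $x\st y\st z$, the two pairs of opposite edges have label sums $c(y\st zx)$ and $c(zx\st y)$, which agree by a block move. The cube is bipartite and its cycle space is generated by squares. Hence \eqref{eq:edge} has exactly one solution for each value of $m(0^n)$. Rotations and reversal preserve the labels and fix $0^n$, so they preserve $m$.
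\end{proof}

For a composition $\alpha$ of $n$ we write
\[
[\alpha_1\cdots\alpha_k]=m(10^{\alpha_1-1}\cdots10^{\alpha_k-1}),
\]
and we write $[\alpha_1\cdots\alpha_k]'$ for the value of $m$ on the complementary word. These numbers are unchanged by rotating or reversing $\alpha$. By \eqref{eq:edge}, $[\alpha]+[\beta]\ge0$ if $\beta$ arises from $\alpha$ by splitting one part in two.

Define
\[
\chi=\chi(c)=\sum_{k=0}^{n-1}(-1)^kL_k\binom{n-1}k^{-1}.
\]
The weights are the ribbon coefficients of the noncommutative power sum of the second kind \cite{GKLLRT}, so $\chi$ is the value at an $n$-cycle of the virtual character attached to $c$. We will not need this interpretation.

Call a word of length $n$ \emph{primitive} if its $n$ rotations are distinct, and \emph{periodic} if it is neither primitive nor constant.

\begin{lm}\label{lm:chi}
If $n$ is odd, then $\chi$ is an integer and $N-\chi\equiv\sum_{w\text{ periodic}}m(w)\pmod n$.
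\end{lm}
\begin{proof}
Let $\mu_k$ be the mean of $m$ over words of weight $k$. By rotation invariance, $L_k=\binom{n-1}k(\mu_k+\mu_{k+1})$. The sum defining $\chi$ therefore telescopes to $m(0^n)+m(1^n)$. The sum of $m$ over primitive words is divisible by $n$.
\end{proof}

In particular, the congruence
\begin{equation}\label{eq:cong}
N\equiv\chi\pmod n
\end{equation}
holds whenever $n$ is an odd prime. For odd $n$, both $N$ and $\chi$ are unchanged by $c\mapsto\bar c$, and each constant word contributes equally to the two.

\begin{prop}\label{prop:odd}
Let $c$ be proper and admissible of odd degree $n\ge5$, and suppose that \eqref{eq:cong} holds. Then for some integer $a\ge0$ we have $N=|\chi|(n-1)+an$ if $\chi\le0$, and $N=\chi\binom{n-1}2+an$ if $\chi>0$.
\end{prop}
\begin{proof}
Only weights $1\le k\le n-2$ occur, and the even ones satisfy $2\le k\le n-3$. Hence
\begin{equation}\label{eq:oddineq}
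-\frac N{n-1}\le\chi\le\frac N{\binom{n-1}2}.
\end{equation}
Now use $n-1\equiv-1$ and $\binom{n-1}2\equiv1\pmod n$.
\end{proof}

\section{Periodic words}\label{sec:per}

We now establish \eqref{eq:cong} for small functions of odd composite degree.

\subsection{Degree at least fifteen}
Let $c$ be admissible of degree $n=2K+1$. Put
\[
y_j=c\bigl((1\st)^j(0\st)^{K-j}\bigr),\qquad J=J(c)=\{j\mid 0\le j\le K,\ y_j>0\}.
\]
A \emph{frame} is a set of $K$ pairwise nonadjacent positions among $1,\dots,2K$. By block moves, $c$ takes the value $y_j$ on every pattern with $j$ ones and $K-j$ zeros on a frame and stars elsewhere. Thus $N=\sum_j\binom Kjy_j$. Complementing $c$ reverses the sequence $(y_j)$.

The first lemma adapts Le's splitting argument \cite[Section 4]{L}.

\begin{lm}\label{lm:split}
Let $0\le j\le K$ and $j\notin J$. Then $c=c_-+c_+$ with $c_\pm$ admissible, $J(c_-)=\{i\in J\mid i<j\}$ and $J(c_+)=\{i\in J\mid i>j\}$. No word in the support of $c_-$ has $j$ pairwise nonadjacent ones.
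\end{lm}
\begin{proof}
The frames are $\{1,3,\dots,2i-1\}\cup\{2i+2,2i+4,\dots,2K\}$ for $0\le i\le K$, and consecutive frames differ by exchanging one element. A word in the support never has exactly $j$ ones on a frame. So it has fewer than $j$ on every frame, or more than $j$ on every frame. Let $c_-$ and $c_+$ be the restrictions of $c$ to these two types.

Given $u\st v$, choose a frame that avoids the star. Reversing $u$ carries it to another such frame. Hence all words of the support that match $u\st v$ or $u^r\st v$ have the same type. Reversing a whole word also preserves its type, so $c_\pm$ are admissible by Lemma \ref{lm:crit}. If a word in the support of $c_-$ had $j$ pairwise nonadjacent ones, block moves would produce a word in that support with ones at $1,3,\dots,2j-1$, which is impossible.
\end{proof}

\begin{lm}\label{lm:count}
Let $1\le k<K$ and $n\ge3k$. If $k\in J$ and $k+1\notin J$, then $N\ge\binom{n-k}k-1$.
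\end{lm}
\begin{proof}
By Lemma \ref{lm:split} we may assume that no word in the support has $k+1$ pairwise nonadjacent ones. For $a\in\Z_{\ge0}^k$ with $\sum a_i\le n-2k$, let $\pi(a)$ be the pattern $0^{a_1}1\st0^{a_2}1\st\cdots\st0^{a_k}1$, padded on the right with stars to length $n-1$. There are $\binom{n-k}k$ such patterns, and no word matches two of them. It suffices to show that $c(\pi(a))>0$ unless $n=3k$ and $a=(1,\dots,1)$.

We induct on the number of nonzero entries of $a$. For $a=0$ we have $c(\pi(a))\ge y_k>0$. Otherwise choose $i$ with $a_i$ maximal. Let $v$ consist of the blocks $0^{a_j}1$ with $j\ne i$, separated by stars, and put $g(u)=c(u\st v)$, or $g=c$ if $k=1$. Then $g$ is admissible of degree $n-\sum_{j\ne i}(a_j+2)$. This degree is at least $a_i+2$, and it is at least $4$ outside the excluded case.

No word in the support of $g$ has two nonadjacent ones, and $g(1\st\cdots\st)>0$ by induction. So the support contains a nonconstant word, and block moves give $g(01\st\cdots\st)>0$. Using again that there are no two nonadjacent ones,
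\[
c(\pi(a))=g(0^{a_i}1\st\cdots\st)=g(\st^{a_i-1}01\st\cdots\st)=g(01\st\cdots\st)>0.\qedhere
\]
\end{proof}

\begin{lm}\label{lm:seven}
Let $n=7$ and $y_1,y_2>0$. Then $N\ge12$, and if $N=12$ then $y_0=3y_1$.
\end{lm}
\begin{proof}
Removing the constant words changes neither $y_1$ nor $y_2$, so we may assume that $c$ is proper. By Proposition \ref{prop:odd}, $N\le7$ or $N\ge12$. If $N=y_0+3y_1+3y_2+y_3\le7$, then $y_0=0$ or $y_3=0$. Lemma \ref{lm:count} with $k=2$, applied to $c$ or $\bar c$, then gives $N\ge9$, a contradiction.

If $N=12$, then \eqref{eq:cong} and \eqref{eq:oddineq} give $\chi=-2=-N/6$. So every word in the support has weight $1$ or $5$. Every position lies in a frame, so $c$ equals $y_1$ on each word of weight $1$. Three of these words match $0\st0\st0\st$.
\end{proof}

The induction in the next proof follows the method used by James \cite{J} to bound the degrees of irreducible representations of $S_n$.

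\begin{lm}\label{lm:big}
If $n\ge15$ and $J$ meets $\{3,\dots,K-3\}$, then $N\ge n(n-2)$.
\end{lm}
\begin{proof}
Let $n=15$, so that $K=7$, and suppose that $N<195$. For $k=3,4,5$ the bound in Lemma \ref{lm:count} is $219,329,251$. So $3\in J$ implies $4,5,6\in J$, and by complementation $4\in J$ implies $1,2,3\in J$. Hence $y_1,\dots,y_6>0$. For $0\le t\le4$, the function $u\mapsto c\bigl(u(\st1)^t(\st0)^{4-t}\bigr)$ is admissible of degree $7$, with sequence $(y_t,\dots,y_{t+3})$. By Lemma \ref{lm:seven} its size $N_t$ is at least $12$. We cannot have $N_1=N_2=N_3=12$, since that would give $y_1=27y_4>N_1$. Therefore $N=\sum_t\binom4tN_t\ge16\cdot12+4=196$, a contradiction.

Now let $n\ge17$. The functions $c(u\st0)$ and $c(u\st1)$ have degree $n-2$ and sequences $(y_0,\dots,y_{K-1})$ and $(y_1,\dots,y_K)$. If both satisfy the hypothesis of the lemma, then $N\ge2(n-2)(n-4)\ge n(n-2)$ by induction. Otherwise, up to complementation, $3\in J$ and $4\notin J$. Then $N\ge\binom{n-3}3-1\ge n(n-2)$.
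\end{proof}

\begin{prop}\label{prop:large}
If $c$ is admissible of odd degree $n\ge15$ and $N<n(n-2)$, then \eqref{eq:cong} holds.
\end{prop}
\begin{proof}
By Lemma \ref{lm:big}, $J$ misses $\{3,\dots,K-3\}$. Apply Lemma \ref{lm:split} with $j=3$ to $c$, and then to $\overline{c_+}$. Since $N$ and $\chi$ are additive and invariant under complementation, this reduces us to the case where no word in the support has three pairwise nonadjacent ones.

Choose the cyclic extension with $m(1^n)=0$. As $n$ is odd, a periodic word $w$ has a period $d$ with $3\le d\le n/3$. So $w$ has three ones, no two of which are cyclically adjacent. Change the zeros of $w$ to ones, one at a time. At each step the right side of \eqref{eq:edge} vanishes, so $m(w)=\pm m(1^n)=0$. Lemma \ref{lm:chi} finishes the proof.
\end{proof}

\subsection{Degree nine}
Here the congruence can fail for small sizes, and we determine when.

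\begin{lm}\label{lm:nonneg}
An admissible function of degree $9$ with $N\le47$ has a cyclic extension that is nonnegative on all primitive words of weights $2,\dots,7$.
\end{lm}
\begin{proof}
Take any cyclic extension. Let $X$ be the set of words with a given parity of weight on which $m<0$, and let $Y$ be the set of their neighbours in the cube. By \eqref{eq:edge}, $m>0$ on $Y$. Deleting the last letter maps each parity class bijectively to $\{0,1\}^8$, and it maps $Y$ to the union of the image of $X$ and its boundary. For $u$ in this boundary, one of $m(u0),m(u1)$ is positive and the other is nonnegative, so $c(u)\ge1$. Thus
\begin{equation}\label{eq:XY}
0\le|Y|-|X|\le47,
\end{equation}
and Corollary \ref{cor:harper} gives $|X|\le17$ or $|X|\ge164$.

Add to $m$ the smallest multiple of $(-1)^{|w|}$ for which at most $17$ even words are negative. By minimality, $m\le0$ on at least $164$ even words, so $m>0$ on at most $92$ of them. By \eqref{eq:XY}, at most $92$ odd words are negative, and hence at most $17$. Each parity class has four nonprimitive words, and $X$ is invariant under rotation. So $|X|\le13$ for both parities.

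It remains to show that the rotations of a primitive word of weight $2,\dots,7$ have at least $63$ neighbours, since such a word in $X$ would then contradict \eqref{eq:XY}. By complementation, let the word have ones on $D\subseteq\Z/9\Z$ with $k=|D|\in\{2,3,4\}$. It shares neighbours with its rotation by $j$ only if $|D\cap(D+j)|=k-1$, and then it shares two. We have $\sum_{j=1}^4|D\cap(D+j)|=\binom k2$. If two terms of this sum were $k-1$, then $k=4$ and one of the two values of $j$ would be prime to $9$. Then $D$ would be an arithmetic progression and the four terms would be $3,2,1,0$ in some order, a contradiction. So at most nine pairs of rotations share neighbours, and there are at least $81-18=63$ neighbours.
\end{proof}

\begin{prop}\label{prop:nine}
Let $c$ be admissible of degree $9$ with $N\le47$, and suppose that \eqref{eq:cong} fails. Then $L_1+\dots+L_7=42$ and $c(10^7)=c(01^7)=0$.
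\end{prop}
\begin{proof}
We may assume that $c$ is proper. Take $m$ as in Lemma \ref{lm:nonneg}, and put $\tau=[333]+[333]'$. By Lemma \ref{lm:chi}, $\tau\ne0$.

A block move gives $m(\st x\st v)=c(x\st v)=c(x\st v^r)=m(\st x\st v^r)$. Expanding the stars yields the following relations.
\[
\small
\begin{array}{l|l|l|l}
&x&v&\\ \hline
\mathrm{R1}&01&10000&[72]+[711]+[522]+[5211]=[63]+[531]+[621]+[5121]\\
\mathrm{R2}&001&1000&[72]+[711]+[432]+[4311]=[54]+[441]+[531]+[4131]\\
\mathrm{R3}&01&01000&[63]+[621]+[432]+[4212]=[54]+[441]+[522]+[4221]\\
\mathrm{R4}&001&0100&[63]+[621]+[333]+[3321]=[54]+[531]+[432]+[3231]\\
\mathrm{R5}&01&11000&[621]+[6111]+[4221]+[5211]'=[531]+[4131]+[5211]+[4311]'\\
\mathrm{R6}&01&10100&[522]+[5211]+[3222]+[4212]'=[432]+[3231]+[4212]+[3321]'\\
\mathrm{R7}&01&10010&[432]+[4311]+[3222]+[4221]'=[333]+2[3321]+[3321]'\\
\mathrm{R8}&01&01100&[531]+[5121]+[3231]+[3321]'=[441]+[4131]+[4221]+[3231]'\\
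\mathrm{R9}&001&1100&[621]+[6111]+[3321]+[5121]'=[441]+[4131]+[4311]+[4131]'\\
\mathrm{R10}&001&1010&[522]+[5211]+[3222]+[4221]'=[432]+[4221]+[3321]+[3231]'
\end{array}
\]
Exchanging primed and unprimed symbols gives relations $\mathrm{R1}',\dots,\mathrm{R10}'$. The symbols
\[
[621],\ [531],\ [432],\ [5211],\ [4311],\ [4221],\ [3321]
\]
and their primes each stand for $18$ words, and we call them \emph{double}. The symbols $[333]$ and $[333]'$ stand for $3$ words, and the others for $9$.

Let $9\nu$ be the sum of $m$ over the primitive words of weights $2,\dots,7$, and let $9\nu_0$ be the corresponding sum for weights $3,\dots,6$. Since $m(0^9)=-[9]$, the sum of $m$ over weights at most $2$ is
\[
A=8[9]+9\bigl([81]+[72]+[63]+[54]\bigr).
\]
Each of the last four symbols is at least $\max(0,-[9])$. So $A\ge9[63]\ge0$, and $A\ge28$ if $[9]<0$. With $A'$ defined in the same way, $N=A+A'+9\nu_0+3\tau$.

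\emph{Step 1: $[3321]=[3321]'=0$.} Suppose, by symmetry, that $a=[3321]\ge[3321]'$ and $a\ge1$. The sides of R9, R10 and $\mathrm{R6}'$ opposite to $[3321]$ involve twelve distinct symbols, so $\nu_0\ge2a+3a$. If $\tau>0$, then $N\ge48$. If $\tau<0$, then $[333]$ or $[333]'$ is negative, so $[63]$ or $[63]'$ is positive. Also $\tau\ge-2a$, because $[333]+[3321]\ge0$ and $[333]'+[3321]'\ge0$. Hence $N\ge9+39a\ge48$. Both cases are impossible.

It follows that $[333],[333]'\ge0$ and $\tau\ge1$, and all terms in the relations are nonnegative. If, say, $[333]>0$, then R7 makes a double symbol or $[3222]$ positive. In the latter case R10 gives a second positive symbol. So $\nu_0\ge2$, whence $A,A'\le26$ and $[9],[9]'\ge0$. We now have
\[
N=8\bigl([9]+[9]'\bigr)+9\nu+3\tau,\qquad \nu\le4.
\]

\emph{Step 2: $[4311]$, $[4221]$ and their primes vanish.} If $[4311]>0$, then the opposite sides of R2, R9 and $\mathrm{R5}'$ supply three more distinct positive symbols, so $\nu\ge5$. For $[4221]$ use R3, R8 and R10 in the same way. The primed cases are symmetric. Now R7 and $\mathrm{R7}'$ read
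\[
[333]=[432]+[3222],\qquad[333]'=[432]'+[3222]'.
\]

\emph{Step 3: $\nu=4$, $\tau=2$ and $[81]=[81]'=0$.} First suppose that $[432]>0$; the case $[432]'>0$ is symmetric. By R2 one of $[54],[441],[531],[4131]$ is positive, and by R10 one of $[522],[5211],[3222]$ is positive. These three symbols exhaust $\nu\le4$. So they all equal $1$, and the last two are not double. This rules out $[522]$, by R1. Thus $[3222]=1$, $[333]=2$ and $[333]'=0$.

Otherwise $[432]=[432]'=0$, and by symmetry $[3222]=[333]>0$. By R10, $[3231]'>0$. Then R8 makes one of $[531],[5121],[3231]$ positive, and $\mathrm{R6}'$ makes one of $[522]',[5211]',[3222]',[4212]$ positive. These four symbols exhaust $\nu\le4$, so $[333]=1$ and $[333]'=[3222]'\le1$. Finally, $\mathrm{R4}'$ gives $[333]'>0$.

In both cases $N=42+8([9]+[9]')\le47$, so $[9]=[9]'=0$ and $N=42$. Moreover $c(10^7)=[9]+[81]=0$, and likewise $c(01^7)=0$.
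\end{proof}

\section{Inequalities in even degree}\label{sec:even}

In this section $n=2h\ge6$, and $c$ is proper and admissible of degree $n$. The function
\[
c^\downarrow(u)=c(u\st)=c(\st u)
\]
is admissible of odd degree $n-1$ and has size $N$, but it need not be proper. Put $\psi=\chi(c^\downarrow)$.

\begin{prop}\label{prop:even}
If $n=6$ and $N>0$, then $-N/4<\psi\le N/4$. If $n\ge8$, then
\[
-\frac N{\Lambda_n}\le\psi\le\frac N{n-1},
\]
where $\Lambda_8=\frac{120}7$, $\Lambda_{10}=28$, and $\Lambda_n=\frac{(n-1)(n-3)}2$ for $n\ge12$.
\end{prop}

We begin with a formula for $\psi$. For a word $u$ of length $n-1$ and weight $k$, let $d=d(u)$ be the number of factors $11$ and let $e=e(u)=u_1+u_{n-1}$. Define
\[
P(u)=2d-(k-1)e.
\]
The word $u$ has $n-2-2k+d+e$ factors $00$, so $P(\bar u)=2d-2k+(n-k)e$. Put
\[
U_k=\sum_{|u|=k}c(u)P(u),\qquad V_k=\sum_{|u|=k}c(u)P(\bar u).
\]
For a word $w$ of length $n$, we count the factors $11$ in $d(w)$ cyclically.

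\begin{lm}\label{lm:psi}
For $2\le k\le n-2$ we have
\begin{equation}\label{eq:UV}
U_k=V_{k-1}=\frac2n\sum_{|w|=k}m(w)\bigl((n-1)d(w)-k(k-1)\bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:psi}
2(n-3)\psi=\sum_{k=2}^{n-2}(-1)^kU_k\binom{n-4}{k-2}^{-1}.
\end{equation}
\end{lm}
\begin{proof}
By \eqref{eq:edge}, $nU_k=\sum_wm(w)\sum_iP(w^{(i)})$, where $i$ runs over the positions with $|w^{(i)}|=k$. If $|w|=k$, the values of $d(w^{(i)})$ and $e(w^{(i)})$ sum to $(n-k)d(w)$ and $2(k-d(w))$. If $|w|=k+1$, they sum to $(k-1)d(w)$ and $2d(w)$, and the inner sum vanishes. This gives the formula for $U_k$. The quantity $(n-1)d(w)-|w|(|w|-1)$ is unchanged by complementing $w$, so $V_{k-1}(c)=U_{n-k}(\bar c)=U_k(c)$.

Compute $\psi$ from $c^\downarrow(u)=\frac12(c(u\st)+c(\st u))$. A word $u$ of weight $k$ then receives the coefficient
\[
\frac{(-1)^k}2\left(\frac{2-e}{\binom{n-2}k}-\frac e{\binom{n-2}{k-1}}\right)
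=\frac{(-1)^k\bigl(P(u)-P(\bar u)\bigr)}{2(n-2)\binom{n-3}{k-1}}.
\]
Now \eqref{eq:psi} follows from $U_1=V_{n-2}=0$, from $V_{k-1}=U_k$, and from the identity $\binom{n-3}{k-1}^{-1}+\binom{n-3}{k-2}^{-1}=\frac{n-2}{n-3}\binom{n-4}{k-2}^{-1}$.
\end{proof}

The next lemma controls the words with three consecutive ones.

\begin{lm}\label{lm:111}
We have $(n-4)\,c(110^{n-3})+\sum_{|u|=3}c(u)\bigl(1-d(u)+\frac12e(u)\bigr)\ge0$.
\end{lm}
\begin{proof}
Only the words $0^i1110^j$ with $i+j=n-4$ have negative coefficients. The coefficient is $-1$ if $i,j\ge1$, and $-\frac12$ otherwise. For $j\ge1$, a block move gives
\[
c(0^i1110^j)\le c(0^i\st110^j)=c(110^j\st0^i)=c(110^{n-3})+c(110^j10^i).
\]
Add these $n-4$ inequalities to their mirror images and divide by two. The words $110^j10^i$ and their reversals are distinct, and each has coefficient at least $\frac12$ in the statement.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:even}]
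Put $L=L_1+\dots+L_{h-1}$ and
\[
\Sigma=\sum_{k=2}^{h-1}\frac{(-1)^kU_k}{\binom{n-4}{k-2}}+\frac{(-1)^hV_{h-1}}{2\binom{n-4}{h-2}}.
\]
By Lemma \ref{lm:psi}, $2(n-3)\psi=\Sigma(c)+\Sigma(\bar c)$, while $N=L(c)+L(\bar c)$. So it suffices to bound $\Sigma$ by multiples of $L$.

For $3\le k\le h-1$, let $\Sigma_k$ be the term of $\Sigma$ containing $U_k$, together with the last term if $k=h-1$. Put $\theta_k=2(k-1)/\binom{n-4}{k-2}$. Since $\theta_{k+1}/\theta_k=k/(n-2-k)$, we have $\theta_3\ge\dots\ge\theta_{h-1}=\theta_h$. Also $|P(u)|\le2(|u|-1)$ for every nonzero word $u$. Hence
\begin{equation}\label{eq:crude}
|\Sigma_k|\le\theta_kL_k\quad(k<h-1),\qquad|\Sigma_{h-1}|\le\tfrac32\theta_{h-1}L_{h-1}.
\end{equation}

\emph{The upper bound for $n\ge8$.} We have $U_2=V_1\le(n-3)L_1$ and $U_2\le2L_2$, so $U_2\le\frac{2(n-3)}{n-1}(L_1+L_2)$. For $n\ge10$, \eqref{eq:crude} gives $\Sigma_k\le\frac6{n-4}L_k\le L_k$. For $n=8$, a word of weight $3$ has coefficient $-\frac d3-\frac12+\frac{11e}{12}\le\frac43<\frac{10}7$ in $\Sigma_3$. In all cases $\Sigma\le\frac{2(n-3)}{n-1}L$, as required.

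\emph{The lower bound for $n\ge10$.} Let $\gamma=\frac12$ for $n=10$, and $\gamma=\frac4{n-1}$ for $n\ge12$. We must show that $\Sigma\ge-\gamma L$. Put
\[
b=\frac{4-(n-2)\gamma}{4(n-4)},\qquad\eta=\frac{n\gamma-4}{n-4},\qquad\zeta=\frac{2(n-3)-(n-2)\gamma}{n-4},\qquad\xi=\gamma+6b.
\]
Then $b=0$ for $n=10$ and $b=\frac1{(n-1)(n-4)}$ for $n\ge12$, and $\eta,\zeta,\xi>0$. By \eqref{eq:UV}, the quantity $W=U_2+\Sigma_3-bV_3+\gamma(L_1+L_2+L_3)$ equals
\[
\frac\gamma2V_1+\Bigl(1-\frac\gamma2\Bigr)U_2+\frac{1-\gamma}{n-4}V_2-\frac{2-\gamma}{n-4}U_3-bV_3+\gamma(L_1+L_2+L_3).
\]
In this expression the coefficient of $c(u)$, for $u$ of weight $1$, $2$, $3$ respectively, is
\[
\frac{\gamma(n-1)}2e,\qquad\eta\Bigl(1-\frac e2\Bigr)+\zeta d,\qquad\xi\Bigl(1-d+\frac e2\Bigr)+\frac{(n-4)\eta}4e.
\]
The words $110^{n-3}$ and $0^{n-3}11$ together contribute at least $2\zeta c(110^{n-3})$. Since $2\zeta-(n-4)\xi=\frac12(n-6)\eta\ge0$, Lemma \ref{lm:111} gives $W\ge0$.

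As $V_3=U_4$, it remains to show that $\Sigma_4+bU_4\ge-\gamma L_4$ and that $\Sigma_k\ge-\gamma L_k$ for $5\le k\le h-1$. For $n=10$, a word of weight $4$ has coefficient $\frac d{12}+\frac15-\frac{7e}{20}\ge-\frac12$ in $\Sigma_4$. For $n\ge12$, use \eqref{eq:crude} together with
\[
\theta_4+6b=\frac{12}{(n-4)(n-5)}+\frac6{(n-1)(n-4)}\le\gamma,\qquad\frac32\theta_5=\frac{72}{(n-4)(n-5)(n-6)}\le\gamma.
\]

\emph{The lower bound for $n=8$.} Replacing $c$ by $c+\bar c$ doubles $N$ and $\psi$, so we may assume that $m$ is invariant under complementation. By Lemma \ref{lm:psi}, the coefficient of $m(w)$ in $7N+120\psi$ is also invariant under complementation. It is $7$ for $|w|\le1$, and for $|w|=2,3,4$ it is
\[
1+21d(w),\qquad\tfrac14\bigl(46-21d(w)\bigr),\qquad1+\tfrac72d(w).
\]
Using $m(0^8)=-[8]$ and $[4121]=[3311]'=[3311]$, we obtain
\begin{align*}
\tfrac12(7N+120\psi)={}&49[8]+176[71]+8[62]+8[53]+4[44]\\
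&+8[611]+100[521]+100[431]+92[422]+92[332]\\
&+46[5111]+64[4211]+64[3311]+16[3131]\\
&+36[3221]+18[3212]+[2222].
\end{align*}
This is the sum of the terms $\kappa([\alpha]+[\beta])$ listed below.
\[
\begin{array}{c|l}
\alpha&\beta\ (\kappa)\\ \hline
8&71\ (49)\\
611&71\ (8)\\
521&71\ (54),\quad5111\ (46)\\
431&71\ (65),\quad44\ (4),\quad3131\ (16),\quad3221\ (15)\\
422&62\ (8),\quad4211\ (64),\quad3221\ (19),\quad2222\ (1)\\
332&53\ (8),\quad3311\ (64),\quad3221\ (2),\quad3212\ (18)
\end{array}
\]
In each pair, one composition arises from the other by splitting a part, up to rotation and reversal. So every term is nonnegative.

\emph{The case $n=6$.} Here $\Sigma=tV_1+(1-t)U_2-\frac14V_2$ for every $t$. With $t=\frac12$, words of weights $1$ and $2$ have coefficients $\frac52e-1$ and $1+\frac d2-\frac32e$. These are at most $\frac32$, so $\psi\le N/4$. With $t=\frac34$, the coefficients are $\frac{15}4e-\frac32$ and $1-\frac54e$. These are at least $-\frac32$, so $\psi\ge-N/4$.

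If $\psi=-N/4$, the support lies among $01000$, $00100$, $00010$, $10001$ and their complements. None of these words matches $1\st1\st0$, so $c(10001)\le c(1\st0\st1)=c(1\st1\st0)=0$. Then $-2L_1=V_1=U_2=0$, and so $L(c)=0$. In the same way $L(\bar c)=0$, and hence $N=0$.
\end{proof}

\section{Possible sizes of symmetric sets}\label{sec:sizes}

We first construct the sets. Apart from the generators $13$ and $42$, this is due to Le \cite[Section 4]{L}, and we give a shortened version of that argument.

\begin{prop}\label{prop:exist}
If $n\ge4$, $p\in\Gamma_n$ and $p\le(n!-2)/2$, then $S_n$ has a symmetric subset of size $p$ without monotone elements.
\end{prop}
\begin{proof}
Let $g=\sum a_\lambda s_\lambda$ have nonnegative coefficients in the basis $F_u$, where the $a_\lambda\le f^\lambda$ are integers and $a_{(n)}=a_{(1^n)}=0$. Then $Q(S_n)-g$ also has nonnegative coefficients in that basis. So $g=Q(S)$ for a set $S$ without monotone elements, of size $\sum a_\lambda f^\lambda$. For $n=4$ this gives all sums of at most two $2$'s and six $3$'s. For $n=5$ it gives all sums of at most eight $4$'s, ten $5$'s and six $6$'s. These cover the required sizes, so let $n\ge6$.

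The functions $s_{(n-1,1)}$, $s_{(n-2,1,1)}$ and $s_{(n-2,2)}$ have sizes $n-1$, $\binom{n-1}2$ and $\frac{n(n-3)}2$. Their descent sets, each occurring once, are respectively the singletons, the pairs, and the nonadjacent pairs together with $\{2\},\dots,\{n-2\}$. Hence
\[
z=s_{(n-1,1)}+s_{(n-2,1,1)}-s_{(n-2,2)},
\]
which appears in \cite{M,L}, has nonnegative coefficients and size $n$. The function $s_{(5,5)}$ has size $42$. The descent sets of $s_{(3,3)}$ are $\{3\},\{1,4\},\{2,4\},\{2,5\},\{1,3,5\}$. The first four occur in $s_{(4,2)}$ and the last occurs in $s_{(2,2,1,1)}$. So $s_{(4,2)}+s_{(2,2,1,1)}-s_{(3,3)}$ has nonnegative coefficients and size $9+9-5=13$.

Suppose that $p<(n-1)(n-2)$. An expression of $p$ in the generators of $\Gamma_n$ uses $n-1$ and $n$ at most $n-3$ times in total, and each other generator at most twice. The corresponding sum of the functions above satisfies $a_\lambda\le f^\lambda$.

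For larger $p$, take $as_{(n-1,1)}+bz$ with $a,b\ge0$ and $a+b\le n-1$, and add the conjugate of another such function. This gives all sizes $q(n-1)+r$ with $0\le r\le q\le2(n-1)$. In particular, it gives the interval from $(n-1)(n-2)$ to $2n(n-1)$, which has more than $n(n-1)$ elements. We may still add $\binom{n-1}2-(n-1)\ge n-1$ copies each of $s_{(n-2,1,1)}$ and its conjugate. We may also add $f^\lambda$ copies of $s_\lambda$ for every $\lambda$ other than $(n)$, $(n-1,1)$, $(n-2,1,1)$ and their conjugates. Make these copies available one at a time, in increasing order of $f^\lambda$. The sizes obtained keep forming an interval, provided that the current interval always has at least $f^\lambda$ elements.

This is clear if $f^\lambda\le n(n-1)$. Otherwise, move the boxes of $\lambda$ to the first row one at a time. If a move takes $\rho$ to $\rho'$, then $f^\rho+f^{\rho'}\le nf^{\rho\cap\rho'}\le nf^{\rho'}$ by the branching rule. So the first shape $\mu$ in this process with $f^\mu<f^\lambda$ satisfies $f^\mu\ge f^\lambda/(n-1)>n$. At least $n-1$ copies of $s_\mu$ have already been made available, and they lengthened the interval by at least $f^\lambda$. Since $\sum_\lambda(f^\lambda)^2=n!$, the final interval ends at $n!-2-n(n-1)(n-3)\ge(n!-2)/2$.
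\end{proof}

\begin{prop}\label{prop:nec}
If $c$ is proper and admissible of degree $n\ge4$ and $N<(n-1)(n-3)$, then $p=N$ satisfies one of the conditions of Theorem \ref{thm:list}.
\end{prop}
\begin{proof}
Let $n$ be odd. By Lemma \ref{lm:chi} and Propositions \ref{prop:large} and \ref{prop:nine}, either \eqref{eq:cong} holds, or $n=9$ and $N=42=3\cdot8+2\cdot9$. In the first case Proposition \ref{prop:odd} gives (1) or (3), because $N<2\binom{n-1}2$.

For $n=4$ we only need to exclude $N=1$. In that case $c(1\st\st)=c(\st1\st)=c(\st\st1)$ would force the single word in the support to be constant.

For $n=6$ we need to exclude $N\in\{1,2,3,4,7,8\}$. We have $N\equiv\psi\pmod5$ by Lemma \ref{lm:chi}, and $-N/4<\psi\le N/4$ by Proposition \ref{prop:even}. None of the six values admits such an integer $\psi$.

Let $n\ge8$ be even. If $n=10$, we may assume that $N\le43$, since all integers from $44$ to $62$ are on the list. If $n=10$ and \eqref{eq:cong} fails for $c^\downarrow$, then Proposition \ref{prop:nine} gives
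\[
c^\downarrow(0^8)=c(0^81)=c(10^8)\le c^\downarrow(10^7)=0.
\]
In the same way $c^\downarrow(1^8)=0$, and so $N=42$. In every other case, Lemma \ref{lm:chi} and Proposition \ref{prop:large}, applied to $c^\downarrow$, show that $N\equiv\psi\pmod{n-1}$. We now use Proposition \ref{prop:even}.

If $\psi\ge0$, then $N\ge(n-1)\psi$ and $\psi<n-3$. So $N-n\psi$ is a multiple of $n-1$ that exceeds $-(n-1)$, and (1) holds. If $\psi<0$, then $\psi=-1$, because $N<2\Lambda_n$. Hence
\[
N\equiv-1\equiv\frac{n(n-3)}2\pmod{n-1}\qquad\text{and}\qquad N\ge\Lambda_n>\frac{n(n-3)}2-(n-1),
\]
which gives (2).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:list}]
Every number listed in Theorem \ref{thm:list} lies in $\Gamma_n$, and $(n-1)(n-3)\le(n!-2)/2$. So Theorem \ref{thm:list} follows from Propositions \ref{prop:exist} and \ref{prop:nec}.

Next let $p\ge(n-1)(n-3)$, and write $p=q(n-1)+r$ with $0\le r\le n-2$. If $q\ge r$, then $p=(q-r)(n-1)+rn$. Otherwise $q=n-3$ and $r=n-2$, and $p=\binom{n-1}2+\frac{n(n-3)}2$. In both cases $p\in\Gamma_n$. Together with Proposition \ref{prop:nec}, this shows that every symmetric set without monotone elements has its size in $\Gamma_n$.

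Finally, the complement of such a set among the $n!-2$ nonmonotone permutations is again symmetric. So the set of possible sizes is invariant under $p\mapsto n!-2-p$, and Theorem \ref{thm:main} follows from Proposition \ref{prop:exist}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGRR} R. M. Adin, I. M. Gessel, V. Reiner and Y. Roichman, \emph{Cyclic quasi-symmetric functions}, Israel J. Math. \textbf{243} (2021), 437--500.

\bibitem{ARR} R. M. Adin, V. Reiner and Y. Roichman, \emph{On cyclic descents for tableaux}, Int. Math. Res. Not. (2020); arXiv:1710.06664.

\bibitem{BTW} L. J. Billera, H. Thomas and S. van Willigenburg, \emph{Decomposable compositions, symmetric quasisymmetric functions and equality of ribbon Schur functions}, Adv. Math. \textbf{204} (2006), 204--240.

\bibitem{BS} J. S. Bloom and B. E. Sagan, \emph{Revisiting pattern avoidance and quasisymmetric functions}, Ann. Comb. \textbf{24} (2020), 337--361.

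\bibitem{GKLLRT} I. M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. S. Retakh and J.-Y. Thibon, \emph{Noncommutative symmetric functions}, Adv. Math. \textbf{112} (1995), 218--348.

\bibitem{G} I. M. Gessel, \emph{Multipartite $P$-partitions and inner products of skew Schur functions}, Contemp. Math. \textbf{34} (1984), 289--317.

\bibitem{GR} I. M. Gessel and C. Reutenauer, \emph{Counting permutations with given cycle structure and descent set}, J. Combin. Theory Ser. A \textbf{64} (1993), 189--215.

\bibitem{HPS} Z. Hamaker, B. Pawlowski and B. E. Sagan, \emph{Pattern avoidance and quasisymmetric functions}, Algebr. Comb. \textbf{3} (2020), 365--388.

\bibitem{H} L. H. Harper, \emph{Optimal numberings and isoperimetric problems on graphs}, J. Combin. Theory \textbf{1} (1966), 385--393.

\bibitem{J} G. D. James, \emph{On the minimal dimensions of irreducible representations of symmetric groups}, Math. Proc. Cambridge Philos. Soc. \textbf{94} (1983), 417--424.

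\bibitem{L} T. Le, \emph{On symmetric pattern avoidance sets}, arXiv:2601.07195 (2026).

\bibitem{M} A. Marmor, \emph{Tight lower bound for pattern avoidance and symmetric functions}, Israel J. Math. \textbf{270} (2025), 337--356.

\bibitem{St} R. P. Stanley, \emph{Enumerative combinatorics, Vol.~2}, second edition, Cambridge University Press, 2024.

\end{thebibliography}

\end{document}
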